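\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\baselinestretch}{1.15}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{center}
{\Large\bf A short proof that the optimal domain for the\\
Hardy operator is not rearrangement invariant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\narrower\noindent\small\textbf{Abstract.}
Delgado and Soria proved that if the Hardy operator acts on a rearrangement
invariant space $X$, then its optimal domain is strictly larger than $X$, is
not rearrangement invariant, and is not even contained in $L^1+L^\infty$. We
deduce this from one elementary estimate for an explicit step function, which
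is the same for every $X$. We also find the exact condition for the last
conclusion, and shorten the description of the domain for Lorentz spaces.

\smallskip\noindent
{\sl Keywords:} Hardy operator, optimal domain, r.i.\ space, Lorentz space.\\
{\sl MSC:} 46E30.\par}

\section{Introduction}

For a function $f$ on $\R^+=(0,\infty)$ which is integrable on bounded
intervals, the Hardy operator is given by
$$
Sf(x)=\frac1x\int_0^x f(y)\,dy,\qquad x>0.
$$
Following \cite{DS}, a Banach space $X$ of measurable functions on $\R^+$ is
called a \emph{Banach function ideal lattice} ($BFIL$) when $|u|\le|v|$ a.e.\
and $v\in X$ imply $u\in X$ and $\|u\|_X\le\|v\|_X$. It is
\emph{rearrangement invariant} (r.i.) when, in addition, both membership in
$X$ and the norm depend only on the distribution function (see
\cite{BS,KPS}). We always take $X\ne\{0\}$, and we do not assume the Fatou
property. The \emph{optimal domain} for $S$ with values in $X$ is
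$$
[S,X]=\{f \text{ measurable}:\ S|f|\in X\},\qquad
\|f\|_{[S,X]}=\|S|f|\,\|_X .
$$

The main theorem of Delgado and Soria \cite[Theorem 2.5]{DS} says that if $X$
is r.i.\ and $S\colon X\to X$, then $X\varsubsetneq[S,X]$, the space $[S,X]$
is not r.i., and in fact $[S,X]\not\subset L^1+L^\infty$. Their proof finds a
decreasing function in $X\setminus L^1$, cuts $\R^+$ at the points where its
primitive doubles, and modifies the primitive on each piece by means of
congruent triangles and a convex arc with a vertical tangent. The derivative
of the new primitive is the required function, and it depends on $X$. We know
of no other proof of the full statement. Le\'snik and Maligranda quote it in
\cite[Remark 3]{LM}, and Curbera and Ricker \cite[Theorem 3.3]{CR} proved
that the domain on $[0,1]$ is not r.i.\ for any r.i.\ space $X\ne L^\infty$.

Here we keep the idea of \cite{DS} that mass can be concentrated without
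increasing the primitive, but no construction inside $X$ is needed. Applying
$S$ twice to $\chi_{(0,1)}$ shows that every such $X$ contains
$x^{-1}\log^+x$. It is therefore enough to write down a function outside
$L^1+L^\infty$ whose primitive is at most $\log^+x$. Both devices have
precedents: sparse spikes are the familiar way to obtain unbounded elements of
the Ces\`aro sequence spaces, and the logarithm gained by iterating $S$ is
used, for a duality theorem, in \cite[Lemma 6]{LM}.

Section~\ref{main} contains the whole proof (Theorem~\ref{thm}), and relies on
no outside result. The other two sections are complements. In
Section~\ref{general} we remove the hypothesis $S\colon X\to X$, and in
Section~\ref{lorentz} we give a direct proof of the other theorem of
\cite{DS}, which concerns Lorentz spaces.

\section{The domain for an r.i.\ space}\label{main}

Consider the step function
$$
g=\sum_{k=1}^\infty k\,\chi_{I_k},\qquad I_k=\big(e^{k^2},\,e^{k^2}+1\big),
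$$
whose steps $I_k$ are pairwise disjoint intervals of length one.

\begin{proposition}\label{step}
{\rm(a)} $Sg\le S(S\chi_{(0,1)})$.

{\rm(b)} $g$ belongs neither to $L^1+L^\infty$ nor to any r.i.\ $BFIL$.
\end{proposition}

\begin{proof}
(a) On $(0,1)$ we have $Sg=0$. Given $x\ge1$, let $n\ge0$ be the largest
integer with $n^2\le\log x$. No $I_k$ with $k>n$ meets $(0,x)$, and
$S\chi_{(0,1)}(y)=\min\{1,1/y\}$. Thus
$$
\int_0^x g(y)\,dy\le\sum_{k=1}^n k\le n^2\le\log x
\le\int_0^x S\chi_{(0,1)}(y)\,dy ,
$$
and we divide by $x$.

(b) If $g=u+v$ with $u\in L^1$ and $v\in L^\infty$, integration over $I_k$
gives $k\le\|u\|_1+\|v\|_\infty$. If $g$ lies in an r.i.\ $BFIL$ $Y$, then
$0<k\|\chi_{(0,1)}\|_Y=\|k\chi_{I_k}\|_Y\le\|g\|_Y$. Both inequalities fail
for large $k$.
\end{proof}

\begin{theorem}[Delgado--Soria]\label{thm}
Let $X$ be an r.i.\ $BFIL$ such that $S\colon X\to X$. Then
$X\varsubsetneq[S,X]$, the space $[S,X]$ is not r.i., and
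$[S,X]\not\subset L^1+L^\infty$.
\end{theorem}

\begin{proof}
If $f\in X$, then $|f|\in X$ and so $S|f|\in X$; that is, $X\subset[S,X]$.
Also $\chi_{(0,1)}\in X$. Indeed, a nonzero element of $X$ dominates in
modulus a positive multiple of some $\chi_E$ with $0<|E|<\infty$, so $X$
contains the characteristic function of every interval of length $|E|$, and
finitely many of these intervals cover $(0,1)$.

Using the hypothesis twice, we get $S(S\chi_{(0,1)})\in X$. Hence $g\in[S,X]$
by Proposition~\ref{step}-(a). By Proposition~\ref{step}-(b), it follows that
$[S,X]$ is different from $X$, is not r.i., and is not contained in
$L^1+L^\infty$.
\end{proof}

\begin{remark}
Completeness and the triangle inequality were never used. So the theorem holds
for quasi-normed r.i.\ lattices too, and no other lattice norm or quasi-norm
can make $[S,X]$ an r.i.\ space.
\end{remark}

\section{The domain for a general lattice}\label{general}

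The same kind of step function decides, for every $BFIL$ $X$, whether $[S,X]$
is contained in $L^1+L^\infty$. Put
$$
h_y(x)=\frac1x\,\chi_{[y,\infty)}(x),\qquad
\ell_X=\inf_{y>0}\|h_y\|_X=\lim_{y\to\infty}\|h_y\|_X ,
$$
with $\|h_y\|_X=\infty$ if $h_y\notin X$. We will use the pointwise estimate
\begin{equation}\label{tail}
\Big(\int_0^y|f(t)|\,dt\Big)\,h_y\le S|f|,\qquad y>0,
\end{equation}
which also appears in the proof of \cite[Theorem 1(a)]{LM}.

\begin{proposition}\label{dich}
Let $X$ be a $BFIL$.

{\rm(a)} If $\ell_X>0$, then $[S,X]\subset L^1$.

{\rm(b)} If $\ell_X=0$, then $[S,X]\not\subset L^1+L^\infty$.
\end{proposition}

\begin{proof}
(a) For $f\in[S,X]$, take norms in \eqref{tail} and let $y\to\infty$. This
gives $\|f\|_1\le\|f\|_{[S,X]}/\ell_X$ (and $f=0$ if $\ell_X=\infty$).

(b) Choose $a_k>0$ with $a_{k+1}\ge a_k+1$ and $\|h_{a_k}\|_X\le2^{-k}$. The
series $\sum_k k\,h_{a_k}$ converges in $X$, and its sum $H$ dominates each
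partial sum, because the positive cone of $X$ is closed. Since
$S\chi_{(a,a+1)}\le h_a$, the function $f=\sum_k k\,\chi_{(a_k,a_k+1)}$
satisfies $Sf\le H$ a.e. So $f\in[S,X]$, while $f\notin L^1+L^\infty$ as in
Proposition~\ref{step}-(b).
\end{proof}

\begin{example}
Case (a) occurs for r.i.\ Banach spaces with a nontrivial domain. Let $M$ be
the Marcinkiewicz space with norm
$$
\|f\|_M=\sup_{t>0}\frac1{\log(1+t)}\int_0^t f^*(s)\,ds ,
$$
where $f^*$ is the decreasing rearrangement of $f$. Since $h_y^*(s)=1/(y+s)$,
for $y\ge1$ we have $\|h_y\|_M=\sup_{t>0}\log(1+t/y)/\log(1+t)=1$. Therefore
$\chi_{(1,2)}\in[S,M]\subset L^1$. So the last conclusion of
Theorem~\ref{thm} may fail if $S$ does not act on $X$.
\end{example}

\begin{remark}
In contrast, a nonzero domain $[S,X]$ is not r.i.\ for any r.i.\ $BFIL$ $X$.
This is stated in \cite[Section 2.2]{KKM}, and follows from the translation
argument of \cite[Proposition 2.4]{DS}. By \eqref{tail}, $h_a\in X$ for some
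$a>0$. The function $u(t)=t^{-1}\log^{-2}(e/t)\,\chi_{(0,1)}(t)$ has integral
one, so its translate $u_a$ to $(a,a+1)$ satisfies $Su_a\le h_a$, and
$u_a\in[S,X]$. But $Su(t)=1/(t\log(e/t))$ is not integrable on $(0,1)$, and
every r.i.\ $BFIL$ is contained in $L^1+L^\infty$
\cite[Theorem II.4.1]{KPS}. Hence $u\notin[S,X]$.
\end{remark}

\section{The domain for the Lorentz spaces $\Lambda_\varphi$}\label{lorentz}

Let $\varphi\colon\R^+\to\R^+$ be increasing and concave, with
$\varphi(0^+)=0$. The Lorentz space $\Lambda_\varphi$ is defined by the norm
$\|f\|_{\Lambda_\varphi}=\int_0^\infty f^*(x)\varphi'(x)\,dx$. Set
$$
\theta_\varphi(y)=\int_y^\infty\frac{\varphi'(x)}x\,dx,\qquad
\phi(y)=\|h_y\|_{\Lambda_\varphi}=\int_0^\infty\frac{\varphi'(x)}{x+y}\,dx .
$$
The next result is \cite[Theorem 4.4]{DS}. It is proved there with the K\"othe
dual and the Fatou property, and a proof based on the description of the dual
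of $[S,X]$ is given in \cite[Section 6]{LM}. Our lower estimate is the one in
\cite{DS}. For the upper estimate we only need to dominate $S$ by the
classical Calder\'on operator.

\begin{theorem}[Delgado--Soria]
Suppose that $\theta_\varphi(y)<\infty$ and
$\varphi(y)/y\le C\theta_\varphi(y)$ for all $y>0$. Then, with equivalent
norms,
$$
[S,\Lambda_\varphi]=L^1(\theta_\varphi(y)\,dy)=L^1(\phi(y)\,dy).
$$
\end{theorem}

\begin{proof}
For $f\ge0$, the function $Pf(x)=\int_0^\infty f(y)/\max\{x,y\}\,dy$ is
nonincreasing and dominates $Sf$. Hence $(Sf)^*\le Pf$. Recall the
Hardy--Littlewood inequality: $\int Fw\le\int F^*w$ whenever $F,w\ge0$ and $w$
is nonincreasing \cite[Theorem II.2.2]{BS}. Taking $w=\varphi'$ and using
Tonelli's theorem, we obtain, with values in $[0,\infty]$,
\begin{align*}
\int_0^\infty f\,\theta_\varphi=\int_0^\infty (Sf)\,\varphi'
\le\|Sf\|_{\Lambda_\varphi}&\le\int_0^\infty (Pf)\,\varphi'\\
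&=\int_0^\infty f(y)\Big(\frac{\varphi(y)}y+\theta_\varphi(y)\Big)dy
\le(1+C)\int_0^\infty f\,\theta_\varphi .
\end{align*}
This is the first equality. The second holds because
$\max\{x,y\}\le x+y\le2\max\{x,y\}$ yields
$\phi(y)\le\varphi(y)/y+\theta_\varphi(y)\le2\phi(y)$, so that $\phi$ and
$\theta_\varphi$ are equivalent.
\end{proof}

\end{document}
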